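\documentclass{amsart}

\usepackage{mathrsfs,amssymb,amsmath}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Cc}{\mathscr{C}^\infty_{\mathrm{c}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rem}{\mathfrak{r}}
\newcommand{\spk}[1]{\langle#1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\HS}{\mathrm{HS}}
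\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hel}{Hel}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}
\title[Weyl asymptotics for curl on Lipschitz domains]{Sharp Weyl asymptotics for the
curl operator\\ on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the positive and the negative eigenvalues of curl in a bounded Lipschitz
domain of $\R^n$, $n\ge3$ odd, separately obey Weyl's law with remainder
$O(\lambda^{n-1})$. This follows from an inequality which holds for every bounded open
set and every $\lambda$, with a constant depending only on the dimension. For Lipschitz
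domains we also find the second term in the asymptotics of the Riesz means of any
positive order. It is a negative multiple of the area of the boundary, so that the order
of the remainder is optimal for each such domain.

\vspace*{3mm}

\noindent
\textbf{Keywords:} Curl operator; Beltrami fields; Weyl's law; Lipschitz domains;
Riccati equation; Riesz means
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we study the distribution of the large eigenvalues of the operator curl in
a bounded domain with non-smooth boundary. For $\Omega\subset\R^3$ the eigenvalue problem
reads
 $$\curl B=\lambda B\quad\text{in }\Omega,\qquad
   B\cdot\mathbf{n}=0\quad\text{on }\partial\Omega,$$
completed by finitely many integral conditions if $\Omega$ is not simply connected, cf.
\cite{YoGi,Pica}. Its solutions are the Beltrami fields of hydrodynamics and the linear
force-free fields of plasma physics. The spectrum is discrete, unbounded in both
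directions, and need not be symmetric. Let $N_\pm(\lambda)$ be the number of eigenvalues
of $\pm\curl$ in $(0,\lambda)$. We show that
\begin{equation}\label{eq:introA}
 N_\pm(\lambda)=\frac{|\Omega|}{6\pi^2}\,\lambda^3+O(\lambda^2)
\end{equation}
for every bounded Lipschitz domain, and we determine the mean value of the remainder.
Both results hold in all odd dimensions $n\ge3$.

The leading term in \eqref{eq:introA} is due to Filonov \cite{Fil1,Fil2}. He obtained it
for arbitrary regions of finite measure, and gave a remainder estimate under an
additional condition on the boundary. On closed manifolds the sharp remainder was proved
by B\"ar \cite{Baer}, and finer asymptotics have recently been found by
Bracchi-Capoferri-Vassiliev \cite{BCV}. With a boundary, more is known for the Maxwell
operator of a perfectly conducting cavity: Safarov \cite{Safa} proved the sharp remainder
for smooth domains, and Birman-Solomyak \cite{BiSo} the leading term for Lipschitz
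domains. That operator has a different boundary condition and a symmetric spectrum, and
its asymptotics do not give those of $N_+$ or $N_-$. To our knowledge, neither the
remainder in \eqref{eq:introA} nor a second term is available in the literature, even for
general smooth domains.

In Section \ref{sec:05} we derive \eqref{eq:introA} from an inequality which requires no
regularity. Let $d_\Omega(x)$ be the distance of $x$ from the complement of $\Omega$.
There is an absolute constant $C$ such that, for every bounded open set
$\Omega\subset\R^3$ and every $\lambda>0$,
\begin{equation}\label{eq:introB}
 \Big|N_\pm(\lambda)-\frac{|\Omega|}{6\pi^2}\,\lambda^3\Big|\le
 C\lambda^3\int_{\dist(x,\Omega)<1/\lambda}\big(1+\lambda d_\Omega(x)\big)^{-9/8}\,dx,
\end{equation}
see Theorem \ref{thm:main01}. What matters is that $9/8>1$. With the exponent $1$ one
would get the remainder $\lambda^2\log\lambda$, which is the result of Courant's
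bracketing \cite{Cour} for the Laplacian. The wave equation methods by which Seeley
\cite{Seel} and Ivrii \cite{Ivr80} removed this logarithm require more than Lipschitz
regularity. For a boundary of finite upper Minkowski content in dimension $D\in[2,3)$,
\eqref{eq:introB} yields the remainder $O(\lambda^D)$.

In Section \ref{sec:06} we prove that, for Lipschitz domains,
\begin{equation}\label{eq:introC}
 N_\pm(\lambda)=\frac{|\Omega|}{6\pi^2}\,\lambda^3
 -\frac{|\partial\Omega|}{16\pi}\,\lambda^2+o(\lambda^2)
\end{equation}
holds in the sense of Riesz means of any positive order, see Theorem \ref{thm:main02}.
Hence the remainder in \eqref{eq:introA} is never $o(\lambda^2)$, and either half of the
spectrum determines the area of the boundary. This is the analog for curl of a theorem of
Frank-Larson \cite{FrLa} on the Laplacian. As in their work, an order-sharp bound is
combined with asymptotics for smooth means. The latter come from a comparison with
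tangent half-spaces, as in Brown's paper \cite{Brow} on the heat trace.

The operator curl is neither elliptic nor semi-bounded. To deal with this, we split the
variables as $x=(s,y)\in\R\times\R^{n-1}$ and decompose $B$ into a poloidal and a
toroidal part, a classical device \cite{ChKe}. In Section \ref{sec:03} this reduces both
signs to the scalar form $\|\nabla\psi\|^2-\lambda^2\|\psi\|^2$. However, the symbol of
the transformation $B\mapsto\psi$ is singular at the point $\eta=0$, where $\eta$ is the
covariable of $y$. Thus supports are not preserved, and two different spaces of functions
$\psi$ appear:
\begin{itemize}
 \item[(a)] for the upper bound, functions which are \emph{harmonic in $y$} outside
  $\overline\Omega$,
 \item[(b)] for the lower bound, functions $\Delta_y\phi$ with $\phi$ supported in
  $\Omega$.
\end{itemize}
In Section \ref{sec:05} we show that each of them can be exchanged for a Dirichlet
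condition, at the cost of a decaying potential and of a number of linear conditions
bounded by the right-hand side of \eqref{eq:introB}.

We therefore need a scalar counting estimate which is stable under such potentials, and
we prove it in full in Section \ref{sec:04}. The Helmholtz operator is regarded as an
ordinary differential operator in $s$ with operator-valued potential, as in Laptev-Weidl
\cite{LaWe}. Its negative eigenvalues are counted by a matrix Pr\"ufer angle
\cite{Atki}; see \cite{GSV} for a use of such angles for the density of states in higher
dimensions. We measure the angle relative to an approximate solution of the Riccati
equation. This is a pseudodifferential operator in $y$ whose scales vary with $d_\Omega$,
in the manner of Ivrii's multiscale analysis \cite{Ivr98}. For the Laplacian on planar
Jordan domains, an exact phase formula of a different kind has recently been given by
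Baur \cite{Baur}, building on work of Tang and Wang.

We do not prove \eqref{eq:introC} without averaging. In view of \cite{Ivr80} one expects
it to hold when the periodic billiard trajectories have measure zero. Our results show
that no other second coefficient is possible.

For ease of reference, here is where the main objects are introduced:
\begin{align*}
 d_\Omega,\ \Omega^r,\ \rem(\Omega),\ \ind: & & & \text{Section \ref{sec:02.1}}\\
 X_{\min},\ X_{\max},\ N_\pm,\ \nu: & & & \text{Section \ref{sec:02.2}}\\
 \calX_+,\ \calX_-,\ q,\ P: & & & \text{Section \ref{sec:03.2}}\\
 \ell,\ \rho,\ S(M),\ \Op: & & & \text{Section \ref{sec:04.2}}
\end{align*}

\section{Notations, curl, and helicity}
\label{sec:02}

\subsection{Basic notations}
\label{sec:02.1}

Throughout, $n=2m+1\ge3$ and $k=n-1$. We write $x=(s,y)\in\R\times\R^k$ with covariable
$\xi=(\sigma,\eta)$, and $\spk{\eta}=(1+|\eta|^2)^{1/2}$. The volume of the unit ball of
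$\R^n$ is $\omega_n$. Norms of functions without index are $L^2$-norms. We write
$f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Up to Section
\ref{sec:05} these constants depend only on $n$ and on the orders of the derivatives
involved. In particular, they do not depend on the non-empty bounded open set
$\Omega\subset\R^n$.

Let $d_\Omega(x)=\dist(x,\R^n\setminus\Omega)$, $\Omega^r=\{x\mid\dist(x,\Omega)<r\}$,
and
 $$\rem(\Omega)=\int_{\Omega^1}(1+d_\Omega(x))^{-9/8}\,dx.$$
A maximal $1$-separated subset of $\partial\Omega$ has $\lesssim\rem(\Omega)$ points.
Hence $\rem(\Omega)\gtrsim1$ and
\begin{equation}\label{eq:doubling}
 |\{x\mid\dist(x,\partial\Omega)<r\}|\lesssim r^n\,\rem(\Omega),\qquad r\ge1.
\end{equation}

If $q$ is a Hermitian form on a vector space $Y$, then $\ind(q;Y)$ is the supremum of the
dimensions of the subspaces on which $q$ is negative definite. It is additive under
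direct sums. If $\Phi:Y\to Y'$ is linear with $q'(\Phi u)\le q(u)$, then
$\ind(q;Y)\le\ind(q';Y')$.

A \emph{cut-off function} is a smooth $\chi:\R^n\to[0,1]$ with
$|\partial^\alpha\chi|\lesssim1$ for all $\alpha$. Given two sets at distance at least
$1$, there are cut-off functions with $\chi_1^2+\chi_2^2=1$ such that $\chi_1=1$ on the
first set and $\chi_2=1$ on the second. For such a pair we have the localization formula
\begin{equation}\label{eq:IMS}
 |\nabla u|^2=|\nabla(\chi_1u)|^2+|\nabla(\chi_2u)|^2
 -\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)|u|^2.
\end{equation}

\subsection{Self-adjoint realizations of curl}
\label{sec:02.2}

Let $\Lambda^m$ be the space of complex $m$-covectors on $\R^n$. As in \cite{Baer}, curl
acts on $m$-forms as $*\dd$ if $m$ is odd and as $i{*\dd}$ if $m$ is even. It is formally
self-adjoint. Its symbol $c(\xi)$ is therefore Hermitian, and
\begin{equation}\label{eq:symbol}
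 \spk{c(\xi)v,c(\xi')v'}=\spk{\xi\wedge v,\xi'\wedge v'},\qquad
 c(\xi)^2v=\iota_\xi(\xi\wedge v),
\end{equation}
where $\iota_\xi$ is the interior product. For $\xi\neq0$ the range of $c(\xi)$ is
$\ker\iota_\xi$. Since $c(-\xi)=-c(\xi)$, the non-zero eigenvalues $\pm|\xi|$ both have
multiplicity
 $$\nu:=\frac12\binom{2m}{m}=\binom{2m-1}{m}.$$
For $n=3$ we have $\nu=1$. Forms on $\Omega$ will be extended by zero to $\R^n$.

\begin{definition}
$X_{\min}$ is the closure of $\curl\Cc(\Omega;\Lambda^m)$ in $L^2(\Omega;\Lambda^m)$, and
$X_{\max}$ consists of all $B\in L^2(\Omega;\Lambda^m)$ with $\dd^*B=0$ in $\R^n$. By $X$
we denote any closed subspace with $X_{\min}\subseteq X\subseteq X_{\max}$.
\end{definition}

The condition defining $X_{\max}$ is the weak form of being divergence-free and tangent
to the boundary. The \emph{helicity}
 $$\Hel(B)=\spk{(-\Delta)^{-1}\curl B,B},\qquad B\in X,$$
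where the operators act on $\R^n$, has a kernel of size $|x-x'|^{1-n}$. It is thus the
form of a compact self-adjoint operator $T_X$ in $X$. For $\phi\in\Cc(\Omega;\Lambda^m)$
we have $\curl\phi\in X$, hence $\spk{T_XB,\curl\phi}=\spk{B,\phi}$ by
\eqref{eq:symbol}. That is, $\curl T_XB=B$ in $\Omega$. So $T_X$ is injective, and
 $$\curl_X:=T_X^{-1}$$
is a self-adjoint operator in $X$ which acts as curl and has discrete spectrum. For
$X=X_{\min}$ its domain is $\{B\in X\mid\curl B\in X\}$, with curl taken in $\Omega$;
this is the realization of \cite{YoGi,Pica}. For $X=X_{\max}$ and $n=3$, $T_X$ is the
Biot-Savart operator of \cite{CDG} followed by the projection onto $X$.

Let $N_\pm(\lambda)$ be the number of eigenvalues of $\pm\curl_X$ in $(0,\lambda)$,
counted with multiplicity. By the spectral theorem for $T_X$,
\begin{equation}\label{eq:minmax}
 N_\pm(\lambda)=\ind\big(\|B\|^2\mp\lambda\Hel(B);X\big).
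\end{equation}

\section{Reduction to a scalar quadratic form}
\label{sec:03}

\subsection{Poloidal and toroidal parts}
\label{sec:03.1}

We identify $\eta$ with $(0,\eta)$, and write $\iota_s$ for the interior product with
$\dd s$ and $\Gamma=c(\dd s)$. Then $\Gamma^2$ is the orthogonal projection onto
$\ker\iota_s$. For $\eta\neq0$ let
 $$\calT(\eta)=\{v\in\Lambda^m\mid\iota_sv=\iota_\eta v=0\}.$$
This space has dimension $\nu$, and the orthogonal projection onto it is
 $$\Pi(\eta)v=|\eta|^{-2}\iota_\eta\iota_s(\dd s\wedge\eta\wedge v).$$
If $v,v'\in\calT(\eta)$ and $\xi,\xi'$ lie in the plane spanned by $\dd s$ and $\eta$,
then
\begin{equation}\label{eq:ortho}
 \spk{c(\xi)v,v'}=0,\qquad \spk{c(\xi)v,c(\xi')v'}=(\xi\cdot\xi')\spk{v,v'}.
\end{equation}
The first identity holds since $v\wedge\overline{v'}$ is a $2m$-covector on a space of
dimension $2m-1$. The second follows from \eqref{eq:symbol}. Counting dimensions, we
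obtain the orthogonal decomposition $\ker\iota_\xi=c(\xi)\calT(\eta)\oplus\calT(\eta)$
for $\xi=(\sigma,\eta)$. Thus the Fourier transform of any $B\in L^2(\R^n;\Lambda^m)$
with $\dd^*B=0$ can be written uniquely as
\begin{equation}\label{eq:pt}
 \wh B(\xi)=c(\xi)\wh p(\xi)+\wh t(\xi),\qquad \wh p(\xi),\,\wh t(\xi)\in\calT(\eta),
\end{equation}
and $\|B\|^2=\|\nabla p\|^2+\|t\|^2$. Since $\Pi(\eta)=\Gamma^2$ on $\ker\iota_\eta$,
\eqref{eq:ortho} gives
\begin{equation}\label{eq:pt-inverse}
 \wh t=\Pi(\eta)\wh B,\qquad |\eta|^2\,\wh p=\Pi(\eta)c(\eta)\wh B=\Gamma^2c(\eta)\wh B.
\end{equation}

Let $\Lambda_+=\ker(\Gamma-1)$, a space of dimension $\nu$ which does not depend on
$\eta$. By \eqref{eq:ortho}, $2^{-1/2}(1+\Gamma)$ maps $\calT(\eta)$ unitarily onto
$\Lambda_+$, with inverse $2^{1/2}\Pi(\eta)$. We set
 $$\psi=2^{-1/2}(1+\Gamma)p.$$
If $B\in X_{\max}$, then $\wh B\in L^2\cap L^\infty$ and $|\wh p|\le|\wh B|/|\xi|$, so
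that $\psi\in H^1(\R^n;\Lambda_+)$. Moreover,
$|\xi|^{-2}c(\xi)\wh B=\wh p+|\xi|^{-2}c(\xi)\wh t$, hence $\Hel(B)=2\re\spk{p,t}$ and
\begin{equation}\label{eq:square}
 \|B\|^2\mp\lambda\Hel(B)=\|\nabla\psi\|^2-\lambda^2\|\psi\|^2+\|t\mp\lambda p\|^2.
\end{equation}

\subsection{A two-sided comparison}
\label{sec:03.2}

We put $h=1/\lambda$ and
 $$P=-h^2\Delta-1,\qquad q(\psi)=h^2\|\nabla\psi\|^2-\|\psi\|^2.$$

\begin{definition}
We introduce the spaces of scalar functions
 $$\calX_+=\{\psi\in H^1(\R^n)\mid\supp\Delta_y\psi\subseteq\overline\Omega\},\qquad
   \calX_-=\Delta_y\,\Cc(\Omega).$$
\end{definition}

\begin{proposition}\label{prop:reduction}
For either sign and every choice of $X$,
 $$\nu\ind(q;\calX_-)\le N_\pm(1/h)\le\nu\ind(q;\calX_+).$$
\end{proposition}
\begin{proof}
Let $B\in X$. By \eqref{eq:pt-inverse}, $\Delta_y\psi$ is obtained from $B$ by a
differential operator, so $\psi\in\calX_+\otimes\Lambda_+$. Now \eqref{eq:minmax} and
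\eqref{eq:square} give the upper bound.

Conversely, let $\psi=-\Delta_y\phi$ with $\phi\in\Cc(\Omega;\Lambda_+)$ and define $p$
by
 $$\wh p=2^{1/2}\Pi(\eta)\wh\psi
   =2^{1/2}\iota_\xi\iota_s(\dd s\wedge\eta\wedge\wh\phi);$$
here we used $\iota_s^2=0$. Thus $p$ belongs to
$\dd^*\Cc(\Omega;\Lambda^{m+1})=\curl\Cc(\Omega;\Lambda^m)$. It follows that
$B=\curl p\pm\lambda p$ lies in $X_{\min}$. For this $B$ the last term in
\eqref{eq:square} vanishes, which gives the lower bound.
\end{proof}

\section{Counting by means of a Riccati equation}
\label{sec:04}

\subsection{The finite-dimensional inequality}
\label{sec:04.1}

Let $\calH$ be a finite-dimensional Hilbert space, let $V(s)$ be a smooth family of
Hermitian operators in $\calH$ on $I=[s_0,s_1]$, and let
 $$q_V(u)=\int_I\big(h^2|u'|^2-\spk{Vu,u}\big)\,ds.$$
If $L=A+iJ$ with $J>0$ solves the Riccati equation $hL'+L^2+V=0$, the index of $q_V$ is
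$(\pi h)^{-1}\int_I\Tr J$ up to end-point terms. The next lemma gives one-sided versions
for approximate solutions. A sign of the real part of the error allows us to absorb the
imaginary part.

\begin{lemma}\label{lem:pruefer}
Let $A(s)$ be Hermitian in $\calH$ with $A(s_0),A(s_1)<0$, and let $K(s)$ map $\calH$
linearly into a Hilbert space $\calK$, both smoothly in $s\in I$. Put
 $$J=K^*K,\quad F=hK'+KA,\quad R=hA'+A^2-J^2+V,\quad
   \beta_i=\Tr\big(J|A|^{-1}\big)(s_i).$$
Let $Z(s)>0$ be continuous.
\begin{itemize}
 \item[i$)$] If $R\le-Z$, then
  $$\pi h\ind(q_V;H^1_0(I;\calH))\le
    \int_I\big(\Tr J+\|FZ^{-1/2}\|_\HS^2\big)\,ds+h\beta_0.$$
 \item[ii$)$] If $R\ge Z$, then
  $$\pi h\ind(q_V;H^1(I;\calH))\ge
    \int_I\big(\Tr J-\|FZ^{-1/2}\|_\HS^2\big)\,ds-h\beta_1.$$
\end{itemize}
\end{lemma}

The proof is given in the appendix. Note that $\dim\calH$ does not occur in the
estimates.

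\subsection{Symbols adapted to the boundary distance}
\label{sec:04.2}

Using the regularized distance of \cite[Chapter VI]{Stei}, choose smooth functions
$\ell\ge1$ and $0<\rho\le1$ on $\R^n$ with
\begin{align*}
 \ell&\asymp1+d_\Omega,& \ell&=1\text{ outside }\Omega,&
 |\partial^\alpha\ell|&\lesssim\ell^{1-|\alpha|},\\
 \rho&\asymp(1+\dist(\cdot,\Omega))^{-n-1},& \rho&=1\text{ on }\Omega,&
 |\partial^\alpha\rho|&\lesssim\rho.
\end{align*}
By \eqref{eq:doubling},
\begin{equation}\label{eq:weight-integral}
 \int_{\R^n}\rho\,\ell^{-9/8}\,dx\lesssim\rem(\Omega).
\end{equation}
The symbol $\tau(\eta)=1-|\eta|^2$ vanishes on the rays which are tangent to the slices
$s=\mathrm{const}$. We shall regularize its square root in a zone of width $a$, and set
 $$a=\ell^{-3/4},\qquad w=(\tau^2+a^2)^{1/4},\qquad
   \vartheta=\frac{a\spk{\eta}^2}{3w^2}.$$
Since $\spk{\eta}^2=2-\tau$, we have
\begin{equation}\label{eq:elementary}
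 a/6\le\vartheta\le1,\qquad w^2\le2\spk{\eta}^2,\qquad w\ell\ge1.
\end{equation}

\begin{definition}
For a positive function $M(x,\eta)$, the class $S(M)$ consists of the smooth functions
$f(x,\eta)$, possibly depending on $h$, with
 $$|\partial_x^\alpha\partial_\eta^\beta f|\lesssim
   M\,\ell^{-|\alpha|}(a\spk{\eta})^{-|\beta|}$$
for all $\alpha,\beta$. We call $M$ \emph{admissible} if it is a product of real powers
of $h$, $\ell$, $\rho$, $\spk{\eta}$, and $w$.
\end{definition}

From $\vartheta\le1$ we get $\tau\in S(w^2)$. Also $a\in S(a)\subseteq S(w^2)$. Hence
$w\in S(w)$, and $M\in S(M)$ for every admissible $M$.

For fixed $s$, these are the symbol classes of the metric
$\ell^{-2}|dy|^2+(a\spk{\eta})^{-2}|d\eta|^2$. It is slowly varying, since $\ell$ is
Lipschitz continuous. The metric and the admissible weights are also temperate, uniformly
in $s$, $\Omega$, and $h\le1$. To see this, it suffices to bound the quotients of the
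values of $\ell,\rho,\spk{\eta},w$ at $(y,\eta)$ and $(y',\eta')$ by powers of
$1+a|y-y'|+|\eta-\eta'|$. For $\spk{\eta}$ this is Peetre's inequality. If
$|y-y'|\le c\ell$ with $c$ small, the quotients for $\ell$ and $\rho$ are bounded.
Otherwise they are bounded by powers of $|y-y'|$, and $a|y-y'|\gtrsim|y-y'|^{1/4}$. For
$w$ one uses in addition that $|\tau(\eta)-\tau(\eta')|\lesssim w^2(r+r^2)$ with
$r=|\eta-\eta'|/(a\spk{\eta})$. Here $r$ itself is controlled by the dual metric, because
$r\le\ell|\eta-\eta'|$; so for $w$ the term $|\eta-\eta'|$ above is to be read as
$\ell|\eta-\eta'|$, which is the actual size of the dual metric for $h=1$.

Let $\Op(f)=f^{\mathrm{w}}(s,y,hD_y)$ be the Weyl quantization in $L^2(\R^k)$. The Planck
function is
 $$\mathfrak{p}=\frac{h}{a\ell\spk{\eta}}=h\,\ell^{-1/4}\spk{\eta}^{-1}.$$
We use the following facts, cf. Theorems 18.5.4 and 18.6.3 of \cite{Hoer}.
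\begin{itemize}
 \item[(1)] If $f_i\in S(M_i)$ with $M_i$ admissible, then $\Op(f_1)\Op(f_2)$ has the
  symbol $\sum_{j<N}h^jB_j(f_1,f_2)$ modulo $S(M_1M_2\mathfrak{p}^N)$. Here $B_0$ is the
  product, and $B_j$ is a bidifferential operator with constant coefficients which
  contains $j$ derivatives in $y$ and $j$ derivatives in $\eta$.
 \item[(2)] If $f\in S(1)$, then $\|\Op(f)\|\lesssim1$.
 \item[(3)] $\|\Op(f)\|_\HS^2=(2\pi h)^{-k}\iint|f|^2\,dyd\eta$.
\end{itemize}
Weights which are not admissible will only be used to estimate the terms $B_j$ by the
Leibniz rule.

\subsection{An approximate solution}
\label{sec:04.3}

Let $\chi_+$ be a cut-off function which is $0$ on $\Omega^3$ and $1$ outside $\Omega^4$.
Let $\chi_-$ be one which is $1$ for $d_\Omega\le5$ and $0$ for $d_\Omega\ge6$. The
potentials
 $$\mu_+=-\ell^{-2}+4\chi_+,\qquad \mu_-=2\ell^{-2}+\chi_-$$
belong to $S(\ell^{-2})$ and equal $3$ outside $\Omega^4$. In what follows, the upper
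sign leads to the upper bound and the lower sign to the lower bound. Define
 $$\delta=a\vartheta,\qquad \eps=a\vartheta^3\rho\,\spk{\eta}^{-n-1},\qquad
   z=\tau-\mu_\pm\pm\delta+i\eps,$$
and write
 $$\sqrt z=\kappa^2+ib,\qquad \kappa,b>0,\qquad 2\kappa^2b=\eps.$$
Both $\delta$ and $\eps$ are constant multiples of admissible weights. By
\eqref{eq:elementary}, $\ell^{-3/2}\lesssim\delta\le a$ and $\eps\le\delta$, so that
\begin{equation}\label{eq:z}
 z-\tau\in S(\delta).
\end{equation}

\begin{lemma}\label{lem:symbols}
The following holds for both signs$:$
\begin{itemize}
 \item[i$)$] $\kappa\in S(\kappa)$, $b\in S(b)$, $\kappa^2+b\lesssim w$, and
  $\kappa^2\lesssim\rho\spk{\eta}^{-n-1}$,
 \item[ii$)$] $\partial_xb\in S(\delta/(w\ell))$ and
  $\partial_x\kappa\in S(\delta/(w\kappa\ell))\cap S((\eps w)^{1/2})$,
 \item[iii$)$] $\displaystyle\Big|\int\kappa^2\,d\eta-\frac{\omega_n}{2}1_\Omega\Big|
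  +\int\frac{\eps w}{\delta}\,d\eta\lesssim\rho\,\ell^{-9/8}$.
\end{itemize}
\end{lemma}
\begin{proof}
First we show $|z|\asymp w^2$. If $|\tau|\ge Ca$ with $C$ large, this follows from
\eqref{eq:z}. If $|\tau|\le Ca$, then $w^2\asymp a$ and
$\spk{\eta}\asymp\vartheta\asymp1$. In that case $\eps\asymp a$ for $x\in\Omega^4$, while
$a=1$ and $\re z\le-1$ for $x\notin\Omega^4$. So $|z|\asymp w^2$ everywhere. By the chain
rule, and since $\tau$ does not depend on $x$,
\begin{equation}\label{eq:root}
 \sqrt z\in S(w),\qquad
 \partial_x\sqrt z=\frac{\partial_xz}{2\sqrt z}\in S\Big(\frac{\delta}{w\ell}\Big).
\end{equation}

i) At a point with $\re z\le0$ we have $b\asymp w$. There the estimates for the
derivatives of $b$ follow from \eqref{eq:root}, and those for $\kappa$ from
$\kappa^2=\eps/(2b)$. Also $\kappa^2\asymp\eps/w\le\rho\spk{\eta}^{-n-1}$. At a point
with $\re z\ge0$ we have $\kappa^2\asymp w$, and the roles of $b$ and $\kappa^2$ are
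exchanged. Such a point satisfies $x\in\Omega^4$ and $|\eta|\lesssim1$, so that
$\rho\spk{\eta}^{-n-1}\asymp1$.

ii) Only the last inclusion does not follow at once from \eqref{eq:root} and i). Where
$\re z\le0$ we use $\partial_x\kappa\in S(\kappa/\ell)$ and
$\kappa^2/\ell^2\asymp\eps/(w\ell^2)$. Where $\re z\ge0$ we have $\delta\asymp a^2w^{-2}$
and $\eps\asymp a^4w^{-6}$, hence $\delta^2/(w\kappa\ell)^2\asymp\eps/(w\ell^2)$. In both
cases $\eps/(w\ell^2)\le\eps w$ by \eqref{eq:elementary}.

iii) Fix $C\ge2$ such that $\re z<0$ for $|\eta|\ge C$, and note that
\begin{equation}\label{eq:gain}
 \int_{|\eta|\le C}a^2w^{-3}\,d\eta\lesssim
 a^2\int_\R(\tau^2+a^2)^{-3/4}\,d\tau\lesssim a^{3/2}=\ell^{-9/8}.
\end{equation}
We have $\eps w/\delta\lesssim\rho a^2w^{-3}$ for $|\eta|\le C$ and
$\eps w/\delta\lesssim\rho a^2\spk{\eta}^{-n}$ for $|\eta|\ge C$. This bounds the second
integral. For $x\notin\Omega$ the first one is bounded by i). Let $x\in\Omega$. Both
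$\sqrt z$ and $\sqrt{\tau+i0}$ lie in the closed first quadrant, so
 $$\big|\kappa^2-\max(\tau,0)^{1/2}\big|\le|z-\tau|\,|z|^{-1/2}\lesssim\delta/w.$$
For $|\eta|\le C$ this is $\lesssim a^2w^{-3}$. For $|\eta|\ge C$ we have
$\kappa^2\lesssim\eps\lesssim a^4\spk{\eta}^{-n-1}$. It remains to use \eqref{eq:gain}
and $\int\max(\tau,0)^{1/2}d\eta=\omega_n/2$.
\end{proof}

We have $P+\mu_\pm=-h^2\partial_s^2-V(s)$ with $V=\Op(\tau-\mu_\pm)$. Define the
symmetric operators
 $$A=-\Op(b),\qquad K=\Op(\kappa),\qquad J=K^2,\qquad W=\Op(\delta^{1/2}),$$
and let $F=hK'+KA$ and $R=hA'+A^2-J^2+V$ as in Lemma \ref{lem:pruefer}.

\begin{lemma}\label{lem:operators}
Let $h\le h_0(n)$. Then $W(s)$ is invertible with $\sup_s\|W(s)^{-1}\|<\infty$, and
 $$\mp R\ge\frac12W^2,\qquad
   \|FW^{-1}\|^2_\HS\lesssim h^{-k}\int_{\R^k}\rho\,\ell^{-9/8}\,dy.$$
\end{lemma}
\begin{proof}
We expand all products by (1) with $N=6$, using $b\in S(w)$ and $\kappa\in S(M_0)$ with
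the admissible weight $M_0=(\rho\spk{\eta}^{-n-1})^{1/2}\le1$. Note that
$\mathfrak{p}^6\le ha^2\spk{\eta}^{-6}$.

In $A^2$ and $K^4$ the remainders belong to $S(\spk{\eta}^2\mathfrak{p}^6)\subseteq
S(h\delta)$. Each term of order $j\ge1$ contains a factor which is differentiated with
respect to $y$. We estimate this factor by Lemma \ref{lem:symbols}.ii) and the others by
Lemma \ref{lem:symbols}.i). Thus the term belongs to $S(b\,\delta w^{-1}\mathfrak{p}^j)$
or $S(\kappa^2\delta w^{-1}\mathfrak{p}^j)$, respectively, hence to $S(h\delta)$. The
same is true of $h\partial_sb$. Since $b^2-\kappa^4+\tau-\mu_\pm=\mp\delta$, we obtain
\begin{equation}\label{eq:R}
 R=\Op(\mp\delta+hr),\qquad r\in S(\delta).
\end{equation}

In $KA$ the terms of the expansion belong to $S(\kappa b)$, where
$\kappa^2b^2=\eps b/2\lesssim\eps w$. The remainder belongs to $S(M_0w\mathfrak{p}^6)$,
and $M_0w\mathfrak{p}^6\lesssim a^2M_0w^{1/2}\lesssim(\eps w)^{1/2}$. Together with Lemma
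\ref{lem:symbols}.ii), this shows that the symbol of $F$ is in $S((\eps w)^{1/2})$.

Let $\wt W=\Op(\delta^{-1/2})$. Since $\ell$ is bounded, $\wt W(s)$ is bounded uniformly
in $s$, with a bound depending on $\Omega$. By (1), (2), and \eqref{eq:R},
 $$W\wt W=1+O(h),\qquad \wt WW=1+O(h),\qquad \wt WR\wt W=\mp1+O(h)$$
in operator norm, with constants depending only on $n$. Hence
$W^{-1}=\wt W(W\wt W)^{-1}$ exists for small $h$, and $W^{-1}RW^{-1}=\mp1+O(h)$. Finally,
$\|FW^{-1}\|_\HS\le2\|F\wt W\|_\HS$, and the symbol of $F\wt W$ belongs to
$S((\eps w/\delta)^{1/2})$. Now apply (3) and Lemma \ref{lem:symbols}.iii).
\end{proof}

\subsection{The index of the scalar form}
\label{sec:04.4}

\begin{theorem}\label{thm:scalar}
Let $q_\pm(u)=q(u)\mp\|\ell^{-1}u\|^2$. There are $h_0,C>0$, depending only on $n$, such
that for $h\le h_0$
\begin{align*}
 \ind\big(q_+;H^1_0(\Omega^3)\big)
 &\le\frac{\omega_n|\Omega|}{(2\pi h)^n}+Ch^{-n}\rem(\Omega),\\
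 \ind\big(q_-;\Cc(\{d_\Omega>3\})\big)
 &\ge\frac{\omega_n|\Omega|}{(2\pi h)^n}-Ch^{-n}\rem(\Omega).
\end{align*}
\end{theorem}
\begin{proof}
Keep $\Omega$ and $h$ fixed.

\textbf{Step 1:} Let $\delta_\infty(\eta)\le1$ be the value of $\delta$ outside $\Omega$,
and let $A_\infty=-\Op(b_\infty)$ with $b_\infty=(|\eta|^2+2\mp\delta_\infty)^{1/2}$. The
function $b_\infty$ is Lipschitz continuous and $\ge1$. The difference $b-b_\infty$ and
all its derivatives are $O(\spk{x}^{-n-1}\spk{\eta}^{-1})$, with constants depending on
$\Omega$. So $A(s)-A_\infty$ is compact, continuous in norm, and tends to $0$ as
$|s|\to\infty$. Also $\Tr J(s)\to0$ by (3) and Lemma \ref{lem:symbols}.i). Choose
$I=[s_0,s_1]$ so large that the slab $\Sigma=(s_0,s_1)\times\R^k$ contains $\Omega^4$,
and that $A\le-1/2$ and $\Tr J\le1/2$ at both end-points.

\textbf{Step 2:} Let $E_N$ be the orthogonal projection in $L^2(\R^k)$ onto the
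finite-dimensional space $\calH_N$ of functions whose Fourier transform vanishes outside
$[-N,N]^k$ and is constant on the dyadic cubes of side $2^{-N}$. Then $E_N\to1$ strongly
in $L^2$ and in $H^1$. Put $E_N^\perp=1-E_N$. Since $b_\infty$ is Lipschitz continuous,
$\|E_N^\perp A_\infty E_N\|\to0$. By compactness,
\begin{equation}\label{eq:quasidiagonal}
 \sup_{s\in I}\big(\|E_N^\perp AE_N\|+\|E_N^\perp JE_N\|\big)
 \longrightarrow0\qquad(N\to\infty).
\end{equation}
We apply Lemma \ref{lem:pruefer} in $\calH_N$ to $V_N=E_NVE_N$, $A_N=E_NAE_N$,
$K_N=KE_N$, and $Z_N=\frac14E_NW^2E_N$. The associated operators are $J_N=E_NJE_N$ and
 $$R_N=E_N\big(R-AE_N^\perp A+JE_N^\perp J\big)E_N,\qquad F_N=FE_N-KE_N^\perp AE_N.$$
The $Z_N$ have a positive lower bound independent of $N$ and $s$. Thus Lemma
\ref{lem:operators} and \eqref{eq:quasidiagonal} give $\mp R_N\ge Z_N$ for large $N$.
Since $\|WE_NZ_N^{-1/2}\|=2$, we also get, uniformly on $I$,
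 $$\|F_NZ_N^{-1/2}\|_\HS\le2\|FW^{-1}\|_\HS+o(1).$$
Moreover, $\beta_0,\beta_1\le1$, and $\Tr J_N$ increases to
$\Tr J=(2\pi h)^{-k}\iint\kappa^2\,dyd\eta$.

The form $q_{V_N}$ is the restriction of $q(u)+\spk{\mu_\pm u,u}$, taken on $\Sigma$, to
$\calH_N$-valued functions, and $E_Nu\to u$ in $H^1_0(\Sigma)$ for $u\in H^1_0(\Sigma)$.
Let $N\to\infty$ and use Lemmas \ref{lem:symbols}.iii) and \ref{lem:operators} and
\eqref{eq:weight-integral}. The result is
\begin{align}
 \ind\big(q+\mu_+;H^1_0(\Sigma)\big)
 &\le\omega_n|\Omega|(2\pi h)^{-n}+Ch^{-n}\rem(\Omega),\label{eq:slab+}\\
 \ind\big(q+\mu_-;H^1(\Sigma)\big)
 &\ge\omega_n|\Omega|(2\pi h)^{-n}-Ch^{-n}\rem(\Omega).\label{eq:slab-}
\end{align}

\textbf{Step 3:} On $H^1_0(\Omega^3)$ we have $q+\mu_+=q_+$, so \eqref{eq:slab+} gives
the first assertion. For the second, take a pair as in \eqref{eq:IMS} with $\chi_1=1$ for
$d_\Omega\ge5$ and $\chi_2=1$ for $d_\Omega\le4$. For small $h$ we have
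$h^2(|\nabla\chi_1|^2+|\nabla\chi_2|^2)\le\ell^{-2}$. Since $\chi_-=1$ on the support of
$\chi_2$, it follows that
 $$q(u)+\spk{\mu_-u,u}\ge q_-(\chi_1u),\qquad u\in H^1(\Sigma).$$
The function $\chi_1u$ has compact support in $\{d_\Omega>3\}$. Hence \eqref{eq:slab-}
and the density of smooth functions complete the proof.
\end{proof}

\section{Weyl's law with sharp remainder}
\label{sec:05}

We now pass from the Dirichlet conditions of Theorem \ref{thm:scalar} to the spaces
$\calX_\pm$. In this section a subscript on a constant indicates an additional
dependence.

\subsection{Functions which are harmonic on slices}
\label{sec:05.1}

The elements of $\calX_+$ extend to infinity. The next lemma shows that their exterior
parts have few degrees of freedom at bounded frequency.

\begin{lemma}\label{lem:harmonic}
Let $\Theta$ be a union of $L$ closed unit cubes of the lattice $\Z^n$ and $0<\gamma<1$.
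The space of all $u\in H^1(\R^n)$ with $\supp\Delta_yu\subseteq\Theta$ has a subspace of
codimension at most $C_\gamma L$ on which $\|u\|\le\gamma\|\nabla u\|$.
\end{lemma}
\begin{proof}
For $j\in\Z$, the part of $\Theta$ over $j<s<j+1$ is $(j,j+1)\times\Theta_j$. Here
$\Theta_j$ is a union of $L_j$ unit cubes of $\R^k$, and $\sum L_j=L$. For almost all
these $s$, $u(s,\cdot)$ belongs to
 $$\calY_j=\{f\in H^1(\R^k)\mid\supp\Delta f\subseteq\Theta_j\}.$$

\textbf{Step 1:} Let $0<r\le1$. Take a smooth partition of unity $(\theta_l)$ on $\R^k$,
subordinate to balls of radius $r$ with bounded overlap, with
$|\nabla\theta_l|\lesssim1/r$. Impose on $f\in\calY_j$ the conditions
$\spk{\Delta f,\theta_lg}=0$ for all $l$ and all affine functions $g$. Only
$\lesssim r^{-k}L_j$ independent conditions arise.

Given $\phi\in\Cc(\R^k)$, let $g_l$ be the affine function such that $\phi-g_l$ and its
gradient have mean zero on the $l$-th ball. By Poincar\'e's inequality,
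$\|\nabla(\phi-\sum\theta_lg_l)\|\lesssim r\|\nabla^2\phi\|=r\|\Delta\phi\|$. If $f$
satisfies our conditions, then
 $$|\spk{f,\Delta\phi}|=\big|\spk{\nabla f,\nabla(\phi-{\textstyle\sum}\theta_lg_l)}\big|
   \lesssim r\|\nabla f\|\,\|\Delta\phi\|.$$
As $\Delta\Cc(\R^k)$ is dense in $L^2(\R^k)$, a suitable $r\asymp\gamma$ gives
$\|f\|\le\gamma\|\nabla f\|$.

\textbf{Step 2:} The closed form $\|\nabla f\|^2$ on $\calY_j$ defines a self-adjoint
operator in the $L^2$-closure of $\calY_j$. Let $G_j$ be its spectral projection for
$[0,\gamma^{-2})$. By Step 1 the rank of $G_j$ is at most $C_\gamma L_j$, and
 $$\|f\|^2\le\|G_jf\|^2+\gamma^2\|\nabla f\|^2,\qquad f\in\calY_j.$$
Now require $\int_j^{j+1}\cos(\pi l(s-j))\,G_ju(s)\,ds=0$ for all $j$ and all integers
$0\le l<1/\gamma$. These are at most $C_\gamma L$ conditions. They imply
$\int_j^{j+1}\|G_ju\|^2ds\le\gamma^2\int_j^{j+1}\|\partial_su\|^2ds$. Summation over $j$
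gives the claim.
\end{proof}

\begin{proposition}\label{prop:upper}
For $h\le h_0(n)$,
 $$\ind(q;\calX_+)\le\ind\big(q_+;H^1_0(\Omega^3)\big)+C_h\,\rem(\Omega).$$
\end{proposition}
\begin{proof}
Take a pair as in \eqref{eq:IMS} with $\chi_1=1$ on $\Omega^1$ and $\chi_2=1$ outside
$\Omega^2$. Let $\psi\in\calX_+$ and $u=\chi_2\psi$. For small $h$,
 $$q(\psi)\ge q_+(\chi_1\psi)+\big(h^2\|\nabla u\|^2-2\|u\|^2\big).$$
The support of $\Delta_yu$ lies within distance $2$ of $\partial\Omega$. By
\eqref{eq:doubling} this set is covered by $\lesssim\rem(\Omega)$ lattice cubes. By Lemma
\ref{lem:harmonic} with $\gamma=h/2$, the form in parentheses has index at most
$C_h\rem(\Omega)$ on the space of all such $u$.
\end{proof}

\subsection{Correction of trial functions}
\label{sec:05.2}

An element of $\calX_-$ is orthogonal, on every slice, to all harmonic functions. These
are infinitely many conditions. We satisfy them by subtracting local averages in $y$, and
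then make the averages small by finitely many conditions.

\begin{proposition}\label{prop:lower}
For $h\le h_0(n)$,
 $$\ind(q;\calX_-)\ge\ind\big(q_-;\Cc(\{d_\Omega>3\})\big)-C_h\,\rem(\Omega).$$
\end{proposition}
\begin{proof}
Write $\|v\|_1^2=\|v\|^2+h^2\|\nabla v\|^2$, and let $u_0\in\Cc(\{d_\Omega>3\})$.

\textbf{Step 1:} Put $u=(1+P/2)^{-1}u_0=2(1-h^2\Delta)^{-1}u_0$. Since $r/(1+r/2)\le r$
for $r\ge-1$,
\begin{equation}\label{eq:margin}
 q(u)+\tfrac12\|Pu\|^2=\spk{P(1+P/2)^{-1}u_0,u_0}\le q(u_0).
\end{equation}
We test $(1-h^2\Delta)u=2u_0$ with $\ell^{-2}u$ and use $|\nabla\ell|\lesssim\ell$. For
small $h$ this gives
\begin{equation}\label{eq:weighted}
 \|\ell^{-1}u\|+h\|\ell^{-1}\nabla u\|\lesssim\|\ell^{-1}u_0\|.
\end{equation}
Let $\chi$ be a cut-off function which is $0$ for $d_\Omega\le1$ and $1$ for
$d_\Omega\ge2$. Then $v_0=(1-\chi)u$ satisfies
$(1-h^2\Delta)v_0=h^2(2\nabla\chi\cdot\nabla u+u\Delta\chi)$. Hence
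\begin{equation}\label{eq:v0}
 \|v_0\|_1\lesssim h\|\ell^{-1}u_0\|.
\end{equation}

\textbf{Step 2:} By a Whitney decomposition, write $\chi$ as a finite sum
$\sum_Q\theta_Q$. Here the $Q\subset\Omega$ are closed axis-parallel cubes with bounded
overlap, whose side length satisfies $\ell_Q\asymp\ell$ on $Q$. The function $\theta_Q$
is supported in the concentric cube of half the size, and
$|\partial^\alpha\theta_Q|\lesssim\ell_Q^{-|\alpha|}$. Fix a radial
$\varphi\in\Cc(\{|y|<1/8\})$ with integral $1$, let
$\varphi_Q=\ell_Q^{-k}\varphi(\cdot/\ell_Q)$, and set
 $$u_Q=\theta_Qu,\qquad v_Q=\varphi_Q*u_Q,$$
with convolution in $y$ only. By Newton's theorem, the Dirac measure minus $\varphi_Q$ is
the Laplacian of an integrable function $g_Q$ supported in $|y|\le\ell_Q/8$. Thus
$u_Q-v_Q=\Delta_y(g_Q*u_Q)$, where $g_Q*u_Q$ is smooth and supported in the interior of
$Q$. Consequently
 $$\psi:=\sum_Q(u_Q-v_Q)\in\calX_-,\qquad \psi=u-v,\qquad v=v_0+\sum_Qv_Q.$$

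\textbf{Step 3:} Let $T\ge2$. Expand $u_Q$ in a Fourier series on $Q$, with frequencies
$\xi\in(2\pi/\ell_Q)\Z^n$, and require that the coefficients with
 $$|\sigma|\le T/h,\qquad|\eta|\le T\ell_Q^{-3/4}$$
vanish. Since $k\ge2$, the total number of these linear conditions on $u_0$ is
 $$\lesssim\frac{T^n}{h}\sum_Q\ell_Q^{\,n-3k/4}
   \lesssim\frac{T^n}{h}\int_\Omega\ell^{-3/2}\,dx\lesssim\frac{T^n}{h}\,\rem(\Omega).$$
The coefficients of $v_Q$ are those of $u_Q$ multiplied by $\wh\varphi(\ell_Q\eta)$. If
$|\sigma|>T/h$, then $\spk{h\xi}\lesssim T^{-1}(h^2|\xi|^2-1)$. If
$|\eta|>T\ell_Q^{-3/4}$, then
$|\wh\varphi(\ell_Q\eta)|\lesssim|\ell_Q\eta|^{-4}\le T^{-1}\ell_Q^{-1}$. Therefore
\begin{align*}
 T\|v_Q\|_1&\lesssim\|Pu_Q\|+\ell_Q^{-1}\|u_Q\|_1\\
 &\lesssim\|Pu\|_{L^2(Q)}+\|\ell^{-1}u\|_{L^2(Q)}+h\|\ell^{-1}\nabla u\|_{L^2(Q)}.
\end{align*}
By the bounded overlap, \eqref{eq:weighted}, and \eqref{eq:v0},
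 $$\|v\|_1\lesssim(h+T^{-1})\big(\|Pu\|+\|\ell^{-1}u_0\|\big).$$
Choose $T$ large and $h_0$ small, depending only on $n$, such that
$5\|v\|_1^2\le\frac14\|Pu\|^2+\|\ell^{-1}u_0\|^2$. Then \eqref{eq:margin} yields
 $$q(\psi)=q(u)-2\re\spk{Pu,v}+q(v)\le q(u)+\tfrac14\|Pu\|^2+5\|v\|_1^2\le q_-(u_0).$$
As $u_0\mapsto\psi$ is linear, this proves the proposition.
\end{proof}

\subsection{The remainder estimate}
\label{sec:05.3}

\begin{theorem}\label{thm:main01}
Let $n\ge3$ be odd. There is a constant $C$, depending only on $n$, such that for every
bounded open set $\Omega\subset\R^n$, every closed subspace
$X_{\min}\subseteq X\subseteq X_{\max}$, and every $\lambda>0$,
 $$\Big|N_\pm(\lambda)-\frac{\nu\omega_n}{(2\pi)^n}|\Omega|\lambda^n\Big|\le
   C\lambda^n\int_{\Omega^{1/\lambda}}\big(1+\lambda d_\Omega(x)\big)^{-9/8}\,dx.$$
\end{theorem}
\begin{proof}
Fix $h=h(n)$ so small that Theorem \ref{thm:scalar} and Propositions \ref{prop:upper}
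and \ref{prop:lower} apply. With Proposition \ref{prop:reduction} they show, for every
$\Omega$ and $X$, that
 $$\big|N_\pm(1/h)-\nu\omega_n|\Omega|(2\pi h)^{-n}\big|\lesssim\rem(\Omega).$$
The number $N_\pm(\lambda)$ for $\Omega$ equals $N_\pm(1/h)$ for the dilated set
$h\lambda\Omega$, with the dilated space $X$. By \eqref{eq:doubling} we have
$\rem(h\lambda\Omega)\lesssim\rem(\lambda\Omega)$. Finally, $\rem(\lambda\Omega)$ is
$\lambda^n$ times the integral in the statement.
\end{proof}

Splitting the integral according to the dyadic size of $1+\lambda d_\Omega$, we obtain:

\begin{corollary}\label{cor:lipschitz}
Let $n-1\le D<n$ and assume that $|\{x\mid\dist(x,\partial\Omega)<r\}|\le Mr^{n-D}$ for
$0<r\le\diam\Omega$. Then
 $$\Big|N_\pm(\lambda)-\frac{\nu\omega_n}{(2\pi)^n}|\Omega|\lambda^n\Big|
   \lesssim M\lambda^D,\qquad\lambda\ge1/\diam\Omega.$$
In particular, for a bounded Lipschitz domain both the remainder and the asymmetry
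$N_+(\lambda)-N_-(\lambda)$ are $O(\lambda^{n-1})$, and the $j$-th positive eigenvalue of
$\pm\curl_X$ equals $2\pi(j/(\nu\omega_n|\Omega|))^{1/n}+O(1)$.
\end{corollary}

\section{The second term on Lipschitz domains}
\label{sec:06}

In this section $\Omega$ is a bounded Lipschitz domain, i.e., in suitable orthogonal
coordinates it is locally of the form $s>\phi(y)$ with $\phi$ Lipschitz continuous.
Constants may now depend on $\Omega$. We treat $N_+$; for $N_-$ replace curl by $-\curl$
throughout.

\subsection{The local density of eigenforms}
\label{sec:06.1}

Let $U$ be a translate of a dilate of $\Omega$, with the corresponding space $X$. Extend
$\curl_X$ by zero on $X^\perp$ to a self-adjoint operator $\calC_U$ in
$L^2(U;\Lambda^m)$. The elements of $X^\perp$ are closed in $U$, so $\calC_U$ acts as
curl on its whole domain. By taking adjoints, this domain contains $\Cc(U;\Lambda^m)$.
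The range of $\calC_U$ lies in $X_{\max}$.

Fix $0\le g\in\Cc((0,1))$. With an orthonormal basis of eigenforms $B_j$ of $\curl_X$ and
their eigenvalues $\lambda_j$, define
 $$e_U(x)=\sum_jg(\lambda_j)|B_j(x)|^2,\qquad
   e_0=\frac{\nu}{(2\pi)^n}\int_{\R^n}g(|\xi|)\,d\xi.$$
Let $0<r\le1/2$ and let $\theta\ge0$ be a radial function in $\Cc(\{|x|<r\})$ with
integral $1$. Then $\wh\theta(\xi)=\wt\theta(|\xi|)$ is positive for $|\xi|\le1$. Since
$-\Delta B_j=\lambda_j^2B_j$ in $U$, the mean value property gives
$\theta*B_j=\wt\theta(|\lambda_j|)B_j$ where $d_U>r$. Thus
\begin{equation}\label{eq:density}
 e_U(x)=\sum_v\spk{\wt g(\calC_U)\theta_xv,\theta_xv},\qquad d_U(x)>r,
\end{equation}
where $\wt g=g/\wt\theta^2$, $\theta_x=\theta(\cdot-x)$, and $v$ runs through an
orthonormal basis of $\Lambda^m$. With curl on $\R^n$ in place of $\calC_U$, the
right-hand side equals $e_0$.

\begin{lemma}\label{lem:interior}
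For every $\gamma>0$ there is a $C_\gamma$, independent of $U$, such that
 $$|e_U(x)-e_0|\le C_\gamma(1+d_U(x))^{-2}\qquad\text{whenever }d_U(x)\ge\gamma.$$
\end{lemma}
\begin{proof}
Use \eqref{eq:density} with $r<\gamma$. The system $\partial_\varsigma u=i\curl u$ on
$\R^n$ is symmetric hyperbolic with propagation speed $1$. So its solution with initial
value $\theta_xv$ stays in $\Cc(U;\Lambda^m)$ for $|\varsigma|<d_U(x)-r$, and coincides
with $e^{i\varsigma\calC_U}\theta_xv$ for these times. Now express $\wt g(\calC_U)$ by
the Fourier transform of $\wt g$, which decreases rapidly.
\end{proof}

\subsection{Comparison with a half-space}
\label{sec:06.2}

For an open half-space $H$, let $X(H)$ consist of the $B\in L^2(H;\Lambda^m)$ with
$\dd^*B=0$ in $\R^n$. Let $\calC_H$ be curl, taken in $H$, on the domain of all
$u\in L^2(H;\Lambda^m)$ with $\curl u\in X(H)$.

\begin{lemma}\label{lem:halfspace}
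$\calC_H$ is self-adjoint. The function $e_H$ defined by \eqref{eq:density} depends only
on the distance $s$ from $\partial H$, and
 $$\int_0^\infty(e_H(s)-e_0)\,ds=-\frac{\nu}{4(2\pi)^k}\int_{\R^k}g(|\eta|)\,d\eta.$$
\end{lemma}
\begin{proof}
We may assume $H=\{s>0\}$. The orthogonal complement of $X(H)$ consists of closed forms,
on which $\calC_H=0$. The multipliers in \eqref{eq:pt-inverse} do not depend on $\sigma$.
Hence \eqref{eq:pt} identifies $X(H)$ with the space of pairs
$(p,t)\in\dot H^1_0(H)\oplus L^2(H)$ whose Fourier transforms in $y$ take values in
$\calT(\eta)$. In $H$ we have $\curl(\curl p+t)=\curl t-\Delta p$. By \eqref{eq:ortho},
this belongs to $X(H)$ exactly when $t\in\dot H^1_0(H)$ and $\Delta p\in L^2(H)$. So
$\calC_H$ acts in $X(H)$ as $(p,t)\mapsto(t,-\Delta p)$ with Dirichlet conditions.

This operator is self-adjoint and is diagonalized by the sine transform. The generalized
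eigenforms with eigenvalue $|\xi|$ are given by
 $$t=|\xi|p=\sin(\sigma s)e^{iy\eta}v,\qquad\sigma>0,$$
with $v$ in an orthonormal basis of $\calT(\eta)$, and the Plancherel measure is
$2(2\pi)^{-n}d\xi$. They have the same mean value property as the $B_j$. By
\eqref{eq:ortho},
 $$|\curl p+t|^2=|\nabla p|^2+|t|^2=1-|\eta|^2|\xi|^{-2}\cos(2\sigma s).$$
Consequently
 $$e_H(s)-e_0=-\frac{\nu}{(2\pi)^n}\int_{\R^n}g(|\xi|)\frac{|\eta|^2}{|\xi|^2}
   \cos(2\sigma s)\,d\xi,$$
and the claim follows by Fourier inversion in $\sigma$.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $\partial\Omega$ have a tangent plane at $x_0$, let $H$ be the corresponding inner
half-space with $0\in\partial H$, and put $U_\lambda=\lambda(\Omega-x_0)$. Then
$e_{U_\lambda}(x)\to e_H(x)$ as $\lambda\to\infty$, for every $x\in H$.
\end{lemma}
\begin{proof}
For large $\lambda$, the set $U_\lambda$ contains any given compact subset of $H$ and
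misses any given compact subset of $\R^n\setminus\overline H$. Let
$f\in\Cc(H;\Lambda^m)$ and $z\notin\R$. The forms
$u_\lambda=(\calC_{U_\lambda}-z)^{-1}f$ are bounded in $L^2(\R^n;\Lambda^m)$ and satisfy
 $$\curl u_\lambda=zu_\lambda+f\quad\text{in }U_\lambda,\qquad
   \dd^*(zu_\lambda+f)=0\quad\text{in }\R^n.$$
Any weak limit point $u$ vanishes outside $H$ and satisfies the same equations with $H$
in place of $U_\lambda$. Hence $u=(\calC_H-z)^{-1}f$ by Lemma \ref{lem:halfspace}. So the
Stieltjes transforms of the spectral measures of $f$ converge, and these measures
converge vaguely. It remains to apply \eqref{eq:density}.
\end{proof}

\subsection{Mass of eigenforms near the boundary}
\label{sec:06.3}

The eigenforms need not be bounded near a Lipschitz boundary. As a substitute we have the
following estimate, which we prove by Widman's hole-filling technique \cite{Widm}.

\begin{lemma}\label{lem:layer}
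There are $\alpha,C>0$ with the following property. If $\lambda$ is large and $B$ is an
eigenform of $\curl_X$ in $\Omega$ with eigenvalue of modulus at most $\lambda$, then
 $$\int_{d_\Omega<\gamma/\lambda}|B|^2\,dx\le
   C\gamma^\alpha\int_{d_\Omega<1/\lambda}|B|^2\,dx,\qquad0<\gamma\le1.$$
\end{lemma}
\begin{proof}
Fix finitely many smooth functions $\zeta\ge0$ whose sum is $1$ near $\partial\Omega$.
We take each of them with compact support in a coordinate cylinder in which $\Omega$ is
given by $s>\phi(y)$, the graph staying away from the top and the bottom. On
$\Omega\cap\supp\zeta$ we have $d_\Omega\asymp s-\phi(y)$.

Let $m(r)=\int_{d_\Omega<r}|B|^2\,dx$. In one of the cylinders let $\wt B$ be the
primitive of $B$ with respect to $s$ which vanishes below the graph, and let
$\beta=-\dd s\wedge\wt B$. Then $\dd^*\wt B=0$, hence $\dd^*\beta=\partial_s\wt B=B$ in
the cylinder. By the Cauchy-Schwarz inequality there is a $C_1\ge2$ such that, for small
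$r$,
 $$\int_{\supp\zeta\,\cap\,\{d_\Omega<2r\}}|\beta|^2\,dx\lesssim r^2m(C_1r).$$
Let $\chi_r=\min(1,\max(0,2-d_\Omega/r))$. Then
 $$\int_\Omega\zeta\chi_r|B|^2\,dx=\int_\Omega\spk{\beta,\dd(\zeta\chi_rB)}\,dx.$$
To justify this, first translate $\beta$ upwards, so that its support stays away from the
graph, and then let the translation tend to zero. Since $|\dd B|\le\lambda|B|$ in
$\Omega$, summation over the $\zeta$ gives
 $$m(r)\le C_2\big(m(C_1r)-m(r)\big)^{1/2}m(C_1r)^{1/2}+C_2\lambda r\,m(C_1r)$$
with some $C_2\ge1$. If $C_2\lambda r\le1/4$, this forces
$m(r)\le(1-(4C_2)^{-2})\,m(C_1r)$. Iteration yields the claim.
\end{proof}

\subsection{Asymptotics of Riesz means}
\label{sec:06.4}

Let $|\partial\Omega|$ denote the $k$-dimensional Hausdorff measure of the boundary, and
put
 $$c_0=\frac{\nu\omega_n}{(2\pi)^n}|\Omega|,\qquad
   c_1=\frac{\nu\omega_{n-1}}{4(2\pi)^{n-1}}|\partial\Omega|.$$
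For $n=3$ these are the coefficients in \eqref{eq:introC}.

\begin{theorem}\label{thm:main02}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $n\ge3$ odd, and let
$X_{\min}\subseteq X\subseteq X_{\max}$ be closed. For every $f\in L^1(0,1)$, as
$\lambda\to\infty$,
 $$\int_0^1f(r)N_\pm(\lambda r)\,dr=
   \int_0^1f(r)\big(c_0(\lambda r)^n-c_1(\lambda r)^{n-1}\big)\,dr+o(\lambda^{n-1}).$$
In particular, for every $\gamma>0$ the eigenvalues $\lambda_j$ of $\curl_X$ satisfy
 $$\sum_{0<\pm\lambda_j<\lambda}\Big(1-\frac{|\lambda_j|}{\lambda}\Big)^\gamma=
   \binom{n+\gamma}{n}^{-1}c_0\lambda^n-\binom{n-1+\gamma}{n-1}^{-1}c_1\lambda^{n-1}
   +o(\lambda^{n-1}).$$
\end{theorem}
\begin{proof}
\textbf{Step 1:} Let $g$ be as above and $U=\lambda\Omega$. Consider
 $$D(\lambda):=\sum_jg(\lambda_j/\lambda)-e_0|\Omega|\lambda^n=\int_U(e_U-e_0)\,dx.$$
By Corollary \ref{cor:lipschitz} and an integration by parts, $D(\lambda)=O(\lambda^k)$.
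Since $|U\cap\{d_U<r\}|\lesssim r\lambda^k$, Lemma \ref{lem:interior} shows that the
region $d_U\ge1$ contributes $O(\lambda^k)$. Hence $\int_{d_U<1}e_U\,dx=O(\lambda^k)$,
and Lemma \ref{lem:layer} gives
\begin{equation}\label{eq:thin}
 \int_{U\cap\{d_U<\gamma\}}|e_U-e_0|\,dx\lesssim(\gamma^\alpha+\gamma)\lambda^k,
 \qquad0<\gamma\le1.
\end{equation}

\textbf{Step 2:} Insert the functions $\zeta(x/\lambda)$ from the proof of Lemma
\ref{lem:layer}. By Lemma \ref{lem:interior}, $1-\sum\zeta(x/\lambda)$ contributes
$O(\lambda^{n-2})$ to $D(\lambda)$. The contribution of one $\zeta$, divided by
$\lambda^k$, is
 $$\int_{\R^k}\int_0^\infty\zeta\big(\phi(y)+s/\lambda,y\big)\,
   (e_U-e_0)\big(\lambda\phi(y)+s,\lambda y\big)\,dsdy.$$
By Rademacher's theorem and Lemma \ref{lem:blowup}, the integrand converges almost
everywhere to $\zeta(\phi(y),y)\big(e_H(s/\spk{\nabla\phi(y)})-e_0\big)$. For
$s\ge\gamma$ the convergence is dominated by Lemma \ref{lem:interior}. The part
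$s<\gamma$ is uniformly small by \eqref{eq:thin}. Since $\spk{\nabla\phi}dy$ is the
surface measure, Lemma \ref{lem:halfspace} yields
\begin{equation}\label{eq:smooth-mean}
 \lambda^{-k}D(\lambda)\longrightarrow
 -\frac{\nu|\partial\Omega|}{4(2\pi)^k}\int_{\R^k}g(|\eta|)\,d\eta
 =-c_1\int_0^1g(r)\,kr^{k-1}\,dr.
\end{equation}
By linearity this holds for all $g\in\Cc((0,1))$.

\textbf{Step 3:} Put
 $$\Phi_\lambda(r)=\lambda^{-k}\big(N_+(\lambda r)-c_0(\lambda r)^n
   +c_1(\lambda r)^k\big),\qquad0<r<1.$$
By Corollary \ref{cor:lipschitz}, and since $N_+$ vanishes near $0$, we have
$|\Phi_\lambda(r)|\lesssim r^k$ uniformly in $\lambda$. By \eqref{eq:smooth-mean}, the
derivative of $\Phi_\lambda$ tends to $0$ in the sense of distributions. Thus every
weak-$*$ limit point of $\Phi_\lambda$ in $L^\infty(0,1)$ is a constant which is
$O(r^k)$, hence zero. This is the first assertion. The second is the case
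$f(r)=\gamma(1-r)^{\gamma-1}$.
\end{proof}

Taking $f=1$, we see that Corollary \ref{cor:lipschitz} cannot be improved for any
Lipschitz domain:

\begin{corollary}
For every bounded Lipschitz domain,
 $$-\infty<\liminf_{\lambda\to\infty}\frac{N_\pm(\lambda)-c_0\lambda^n}{\lambda^{n-1}}
   \le-c_1\le
   \limsup_{\lambda\to\infty}\frac{N_\pm(\lambda)-c_0\lambda^n}{\lambda^{n-1}}<\infty.$$
The positive eigenvalues of $\curl_X$ determine $|\Omega|$ and $|\partial\Omega|$, and so
do the negative ones.
\end{corollary}

\section{Appendix: The matrix Pr\"ufer angle}

Here we prove Lemma \ref{lem:pruefer}. Let $Y(s)$ be the matrix solution of
 $$h^2Y''+VY=0,\qquad Y(s_0)=1,\qquad Y'(s_0)=0.$$
Then $Y^*Y'$ is Hermitian. Call $s$ \emph{focal} if $Y(s)$ is not invertible. We use the
Morse index theorem, cf. \cite{Duis}, in the following form: the focal points are
isolated, and the index of $q_V$ on $\{u\in H^1(I;\calH)\mid u(s_1)=0\}$ equals
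 $$n_{\mathrm{f}}:=\sum_{s_0<s<s_1}\dim\ker Y(s).$$

\begin{proof}[Proof of Lemma $\ref{lem:pruefer}$]
\textbf{Step 1:} We may assume that $J>0$ and that $s_1$ is not focal. Indeed, for small
$\gamma>0$ replace $K$ by $(K,\gamma):\calH\to\calK\oplus\calH$ and $V$ by $V-\gamma$.
This does not change the two indices, and $s_1$ is then not focal because the spectrum
is discrete. The hypotheses hold with $(1-C\gamma)Z$ in place of $Z$, and we can let
$\gamma\to0$ at the end.

Away from the focal points, $M=hY'Y^{-1}$ is Hermitian and satisfies $hM'=-M^2-V$. The
space $H^1(I;\calH)$ is the $q_V$-orthogonal direct sum of $\{u\mid u(s_1)=0\}$ and
$\{Yv\mid v\in\calH\}$. On the latter, $q_V(u)=h\spk{Mu,u}(s_1)$. Hence
\begin{equation}\label{eq:morse}
 \ind(q_V;H^1_0)\le n_{\mathrm{f}},\qquad\ind(q_V;H^1)=n_{\mathrm{f}}+n_-,
\end{equation}
where $n_-$ is the number of negative eigenvalues of $M(s_1)$.

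\textbf{Step 2:} Let $L=A+iJ$. Then
 $$hL'+L^2+V=R+i(K^*F+F^*K)=:\wt R.$$
The matrix $hY'-LY$ is invertible for all $s$. In fact, $hY'v=LYv$ implies
$\spk{JYv,Yv}=0$, so $Yv=Y'v=0$ at that point and $v=0$. Thus $G=Y(hY'-LY)^{-1}$ is
smooth on $I$. Away from the focal points, $G=(M-L)^{-1}$ and
$\im G=GJG^*=G^*JG$. There we define
 $$\wt M=J^{-1/2}(M-A)J^{-1/2},\qquad\theta=\Tr\arccot\wt M,$$
with $\arccot$ taking values in $(0,\pi)$. Since $M-L=J^{1/2}(\wt M-i)J^{1/2}$, the
function $-\theta$ is an argument of $\det(M-L)$. Using
$M^2-L^2=(M-L)M+L(M-L)$, we find
 $$h\theta'=\im\Tr G(M^2-L^2+\wt R)=\Tr J+\im\Tr(G\wt R).$$

\textbf{Step 3:} Let $s_*$ be focal with $r=\dim\ker Y(s_*)$. The polynomial
$c\mapsto\det(hY'-cY)(s_*)$ does not vanish at $c=i$, so we can choose a real $c$ at which
it is non-zero. Near $s_*$ the matrix $N=Y(hY'-cY)^{-1}$ is smooth and Hermitian, and it
equals $(M-c)^{-1}$ for $s\neq s_*$. It satisfies $hN'=(1+cN)^2+NVN$. Hence exactly $r$
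of its eigenvalues vanish at $s_*$, and they pass through zero upwards. So $r$
eigenvalues of $M$ tend to $-\infty$ as $s\uparrow s_*$, $r$ eigenvalues tend to
$+\infty$ as $s\downarrow s_*$, and the others stay bounded. By the min-max principle the
same holds for $\wt M$. The bounded eigenvalues of $\wt M$ have the same limits from both
sides, because
 $$(\wt M+i)(\wt M-i)^{-1}=1+2iJ^{1/2}GJ^{1/2}$$
is continuous at $s_*$. Therefore $\theta$ jumps by $-\pi r$ at $s_*$, and
\begin{equation}\label{eq:phase}
 \pi n_{\mathrm{f}}+\theta(s_1)-\theta(s_0)
 =\frac1h\int_I\big(\Tr J+\im\Tr(G\wt R)\big)\,ds.
\end{equation}
We have $M(s_0)=0$, and $M-A\ge|A|$ at $s_1$ on a subspace of codimension $n_-$. Since
$\arccot x\le1/x$ for $x>0$, the min-max principle gives
\begin{equation}\label{eq:ends}
 0\le\theta(s_0)\le\beta_0,\qquad0\le\theta(s_1)\le\pi n_-+\beta_1.
\end{equation}

\textbf{Step 4:} We have
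 $$\im\Tr(G\wt R)=\Tr(R\im G)+\re\Tr\big(GK^*F+GF^*K\big).$$
Both $\|Z^{1/2}GK^*\|^2_\HS$ and $\|KGZ^{1/2}\|^2_\HS$ equal $\Tr(Z\im G)$. So the last
term is bounded in modulus by
 $$2\big(\Tr(Z\im G)\big)^{1/2}\|FZ^{-1/2}\|_\HS\le\Tr(Z\im G)+\|FZ^{-1/2}\|^2_\HS.$$
As $\im G\ge0$, it follows that $\im\Tr(G\wt R)\le\|FZ^{-1/2}\|^2_\HS$ if $R\le-Z$, and
$\im\Tr(G\wt R)\ge-\|FZ^{-1/2}\|^2_\HS$ if $R\ge Z$. Together with \eqref{eq:morse},
\eqref{eq:phase}, and \eqref{eq:ends}, this proves i) and ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atki}
F.~V. Atkinson, \emph{Discrete and Continuous Boundary Problems}, Academic Press, 1964.

\bibitem{Baer}
C. B\"ar, \emph{The curl operator on odd-dimensional manifolds}, J. Math. Phys.
\textbf{60} (2019), 031501.

\bibitem{Baur}
M. Baur, \emph{Exact Weyl formula for rectifiable Jordan domains}, arXiv:2612.01944.

\bibitem{BiSo}
M.~Sh. Birman and M.~Z. Solomyak, \emph{Weyl asymptotics of the spectrum of the Maxwell
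operator for domains with a Lipschitz boundary}, Vestnik Leningrad Univ. Math.
\textbf{20} (1987), no.~3, 15--21.

\bibitem{BCV}
G. Bracchi, M. Capoferri, and D. Vassiliev, \emph{Higher order Weyl coefficients for the
operator curl}, arXiv:2607.03273.

\bibitem{Brow}
R.~M. Brown, \emph{The trace of the heat kernel in Lipschitz domains}, Trans. Amer. Math.
Soc. \textbf{339} (1993), 889--900.

\bibitem{CDG}
J. Cantarella, D. DeTurck, and H. Gluck, \emph{The Biot-Savart operator for application
to knot theory, fluid dynamics, and plasma physics}, J. Math. Phys. \textbf{42} (2001),
876--905.

\bibitem{ChKe}
S. Chandrasekhar and P.~C. Kendall, \emph{On force-free magnetic fields}, Astrophys. J.
\textbf{126} (1957), 457--460.

\bibitem{Cour}
R. Courant, \emph{\"Uber die Eigenwerte bei den Differentialgleichungen der
mathematischen Physik}, Math. Z. \textbf{7} (1920), 1--57.

\bibitem{Duis}
J.~J. Duistermaat, \emph{On the Morse index in variational calculus}, Adv. Math.
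\textbf{21} (1976), 173--195.

\bibitem{Fil1}
N. Filonov, \emph{Spectral analysis of the selfadjoint operator rot in a domain of finite
measure}, St. Petersburg Math. J. \textbf{11} (2000), 1085--1095.

\bibitem{Fil2}
N. Filonov, \emph{The operator rot in an arbitrary region of finite measure}, J. Math.
Sci. (New York) \textbf{110} (2002), 3029--3030.

\bibitem{FrLa}
R.~L. Frank and S. Larson, \emph{Riesz means asymptotics for Dirichlet and Neumann
Laplacians on Lipschitz domains}, arXiv:2407.11808.

\bibitem{GSV}
J. Grossmann, H. Schulz-Baldes, and C. Villegas-Blas, \emph{Oscillation theory for the
density of states of high dimensional random operators}, arXiv:1706.07498.

\bibitem{Hoer}
L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III},
Springer, 1985.

\bibitem{Ivr80}
V. Ivrii, \emph{Second term of the spectral asymptotic expansion of the Laplace-Beltrami
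operator on manifolds with boundary}, Funct. Anal. Appl. \textbf{14} (1980), 98--106.

\bibitem{Ivr98}
V. Ivrii, \emph{Microlocal Analysis and Precise Spectral Asymptotics}, Springer, 1998.

\bibitem{LaWe}
A. Laptev and T. Weidl, \emph{Sharp Lieb-Thirring inequalities in high dimensions}, Acta
Math. \textbf{184} (2000), 87--111.

\bibitem{Pica}
R. Picard, \emph{On a selfadjoint realization of curl and some of its applications},
Ricerche Mat. \textbf{47} (1998), 153--180.

\bibitem{Safa}
Yu.~G. Safarov, \emph{Asymptotics of the spectrum of the Maxwell operator} (Russian),
Zap. Nauchn. Sem. LOMI \textbf{127} (1983), 169--180.

\bibitem{Seel}
R. Seeley, \emph{A sharp asymptotic remainder estimate for the eigenvalues of the
Laplacian in a domain of $\R^3$}, Adv. Math. \textbf{29} (1978), 244--269.

\bibitem{Stei}
E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions},
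Princeton University Press, 1970.

\bibitem{Widm}
K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta
Math. \textbf{5} (1971), 299--308.

\bibitem{YoGi}
Z. Yoshida and Y. Giga, \emph{Remarks on spectra of operator rot}, Math. Z. \textbf{204}
(1990), 235--245.

\end{thebibliography}

\end{document}
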